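\documentclass[reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{Step}{Step}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\crit}{2^\star}
\newcommand{\dive}{\operatorname{div}_g}

\begin{document}
\title{Yamabe-type equations with bounded potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the sharp condition under which Druet's a priori bounds for Yamabe-type equations on closed manifolds of dimension $n\ge 4$ extend to bounded measurable potentials. For $n\ge5$ it involves an explicit pinching constant. Beyond this constant, a generic coercive potential has positive solutions of unbounded energy, even if it lies strictly below the scalar curvature threshold.
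\end{abstract}

\maketitle

Let $(M,g)$ be a smooth, closed, connected Riemannian manifold of dimension $n\ge4$, with scalar curvature $S_g$. Set $\Delta_g=-\dive\nabla$, $\crit=\frac{2n}{n-2}$ and $c_n=\frac{n-2}{4(n-1)}$. This paper is about the equation
\begin{equation}\label{main}
\Delta_gu+hu=u^{\crit-1},\qquad u>0\ \text{ in }M,
\end{equation}
where $h\in L^\infty(M)$. By Trudinger \cite{Tru} and the maximum principle, a nonnegative nonzero weak solution in $H^1$ is positive and belongs to $W^{2,q}$ for all $q<\infty$. Solutions can exist only if $\Delta_g+h$ is coercive.

For regular potentials, the compactness of the set of solutions is governed by the position of $h$ relative to $c_nS_g$. When $h=c_nS_g$, \eqref{main} is the Yamabe equation; see Khuri, Marques and Schoen \cite{KMS}, Brendle \cite{Bre}, and Brendle and Marques \cite{BreMar}. Above this threshold, blow-up was found by Chen, Wei and Yan \cite{CWY} and by Esposito, Pistoia and V\'etois \cite{EPV}. Below it, Druet \cite{Dru} proved that in every dimension all solutions are uniformly bounded if $h$ is smooth and
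\begin{equation}\label{druet}
h<c_nS_g\quad\text{in }M.
\end{equation}
No bound on the energy is assumed. The result holds for $C^1$ potentials, uniformly under $C^1$ perturbations; see Druet, Hebey and V\'etois \cite{DHV} and Hebey \cite{Heb}. For $n=3$ see also Li and Zhu \cite{LiZhu}.

\medskip We ask what remains of this theorem when $h$ is only bounded. This is the setting in which Bahri and Brezis \cite{BB} posed the existence problem for \eqref{main}, recently solved for smooth potentials by Chen and Ma \cite{ChenMa}. It is also the setting imposed by coupled systems, in which $h$ depends on the solution and the maximum principle gives only two-sided bounds on it. Regularity is known to matter for related questions: by Druet and Laurain \cite{DL}, the Pohozaev obstruction on domains of $\R^3$ is stable under H\"older perturbations of the potential, but not under $L^\infty$ perturbations. On the other hand, Thizy \cite{Thi} obtained a priori bounds for the Klein-Gordon-Maxwell system, whose potentials have no uniform modulus of continuity, by using the second equation to identify their limit at the blow-up scale. To our knowledge, the question for general bounded potentials has been open.

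\medskip The answer is that \eqref{druet} must be corrected by a multiple of the oscillation of $h$. Let $\omega_n$ be the volume of the unit $n$-sphere, and let
\begin{equation}\label{theta}
\theta_n=\frac12\left(\frac{n\,\omega_{n-1}}{(n-1)\,\omega_n}-1\right).
\end{equation}
Thus $\theta_4=0$, $\theta_5=\frac5{3\pi}-\frac12$, $\theta_6=\frac1{16}$, and $\theta_n\sim\sqrt{n/(8\pi)}$ as $n\to\infty$. Given continuous functions $a\le b$ on $M$, we write
$$\mathcal P(a,b)=\{h\in L^\infty(M):\ a\le h\le b\ \text{ a.e.}\}.$$
Our first result gives the a priori bounds.

\begin{thm}[A priori bounds]\label{ThmBounds}
Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n\ge4$, and let $a\le b$ be continuous functions such that
\begin{equation}\label{pinch}
b+\theta_n(b-a)<c_nS_g
\end{equation}
everywhere in $M$. For every $\beta\in(0,1)$ there is $C>0$ such that $\|u\|_{C^{1,\beta}}\le C$ for all $h\in\mathcal P(a,b)$ and all solutions $u$ of \eqref{main}.
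\end{thm}

In particular, Druet's theorem holds for continuous potentials and is stable under uniformly small perturbations. When $n=4$, it holds for bounded potentials with no restriction on their oscillation, as long as $\operatorname{ess\,sup}(h-c_nS_g)<0$.

Our second result shows that this last statement is false for $n\ge5$, and that $\theta_n$ cannot be lowered on any manifold. We give $\mathcal P(a,b)$ the $L^{n/2}$ distance. It is then complete, and every $L^q$ distance with $1\le q<\infty$ defines the same topology. Let $\mathcal P_c(a,b)$ be the set of $h\in\mathcal P(a,b)$ for which $\Delta_g+h$ is coercive. It is open by the Sobolev inequality. Let $E_n=\big(\frac{n(n-2)}4\big)^{n/2}\omega_n$ be the energy of one bubble.

\begin{thm}[Generic blow-up]\label{ThmBlow}
Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n\ge5$, and let $a\le b$ be continuous functions with $\Delta_g+b$ coercive. Assume that
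\begin{equation}\label{antipinch}
a<c_nS_g<b+\theta_n(b-a)
\end{equation}
at some point of $M$. Then all $h$ in a dense $G_\delta$ subset of $\mathcal P_c(a,b)$ have the following property: for every integer $k\ge1$, \eqref{main} has a sequence of solutions $(u_m)_m$ with
$$\max_Mu_m\to+\infty\qquad\text{and}\qquad\int_Mu_m^{\crit}dv_g\to kE_n.$$
If $a$ and $b$ are smooth, some $h$ with this property is smooth outside a single point.
\end{thm}

Suppose that $n\ge5$, that $b<c_nS_g$ and that $\Delta_g+b$ is coercive. The two theorems then give a dichotomy according to the sign of $\max_M\big(b+\theta_n(b-a)-c_nS_g\big)$. If it is negative, one bound holds for all potentials in the class. If it is positive, a generic coercive potential in the class has solutions of arbitrarily large energy. We do not decide the case where it is zero. For example, on the unit sphere $S^6$, where $c_nS_g=6$, the class $a\le h\le\frac{23}4$ with $a$ constant has a priori bounds if $a>\frac74$ and does not if $a<\frac74$.

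\medskip The constant $\theta_n$ is computed in Section \ref{SecInt}. Theorem \ref{ThmBounds} is proved in Sections \ref{SecPeak} and \ref{SecPoh}, and Theorem \ref{ThmBlow} in Sections \ref{SecRed} and \ref{SecGen}. In Section \ref{SecRem} we deduce the exact $L^\infty$ stability radius of a continuous potential satisfying \eqref{druet}.

\section{Three integrals of the standard bubble}\label{SecInt}

We write $B(r)$ for the ball of radius $r$ centered at $0$ in $\R^n$, and $\Delta=-\sum\partial_i^2$. Let $R_0=\sqrt{n(n-2)}$, $A=R_0^{n-2}$, and
$$U(x)=\Big(1+\frac{|x|^2}{R_0^2}\Big)^{-\frac{n-2}2},\qquad U_\mu(x)=\mu^{-\frac{n-2}2}U(x/\mu).$$
Then $\Delta U=U^{\crit-1}$, $U\le A|x|^{2-n}$, $U\sim A|x|^{2-n}$ at infinity, and
\begin{equation}\label{massU}
\int_{\R^n}U^{\crit-1}dx=(n-2)\omega_{n-1}A,\qquad\int_{\R^n}U^{\crit}dx=E_n.
\end{equation}
We use two classical results. By Caffarelli, Gidas and Spruck \cite{CGS}, $U$ is the only nonnegative solution of $\Delta u=u^{\crit-1}$ in $\R^n$ with $u(0)=\max u=1$. By Rey \cite{Rey} and Bianchi and Egnell \cite{BE}, the solutions in $\dot H^1(\R^n)$ of $\Delta\psi=(\crit-1)U^{\crit-2}\psi$ are spanned by $\partial_1U,\dots,\partial_nU$ and
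\begin{equation}\label{defZ}
Z=\partial_\mu U_\mu\big|_{\mu=1}=-x\cdot\nabla U-\frac{n-2}2U=\frac{n-2}2\,\frac{|x|^2-R_0^2}{|x|^2+R_0^2}\,U.
\end{equation}
The function $Z$ is negative exactly in $B(R_0)$, and $\theta_n$ measures the negative part of $UZ$. Here and below,
$$e(u)=\frac12|\nabla u|^2-\frac1{\crit}u^{\crit}.$$

\begin{lem}\label{LemInt}
Let $n\ge5$ and $N=\int_{\R^n}U^2dx$. Then
$$\int_{\R^n}UZ\,dx=N,\qquad\int_{B(R_0)}UZ\,dx=-\theta_nN,\qquad\int_{\R^n}|x|^2e(U)\,dx=3nc_nN.$$
In particular $\theta_n>0$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{LemInt}]
The first identity follows by differentiating $\int U_\mu^2dx=\mu^2N$.

For the second, put $|x|=R_0\tan(t/2)$ with $t\in(0,\pi)$. Then $Z=-\frac{n-2}2U\cos t$, and on radial functions the measure $U^2dx$ becomes $c\,(1-\cos t)^2\sin^{n-5}t\,dt$ for some $c>0$. Using the symmetry $t\mapsto\pi-t$, we get
\begin{align*}
\int_{\R^n}U|Z|\,dx&=c(n-2)\int_0^{\pi/2}\cos t\,(1+\cos^2t)\sin^{n-5}t\,dt=\frac{cn}{n-4},\\
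\int_{\R^n}UZ\,dx&=c(n-2)\int_0^\pi\cos^2t\,\sin^{n-5}t\,dt=\frac{c(n-1)}{n-4}\int_0^\pi\sin^{n-1}t\,dt.
\end{align*}
The last integral is $\omega_n/\omega_{n-1}$. By \eqref{theta}, $\int U|Z|\,dx=(1+2\theta_n)N$, which gives the second identity.

For the third, let $J_1=\int|x|^2|\nabla U|^2dx$ and $J_2=\int|x|^2U^{\crit}dx$. Testing the equation of $U$ against $|x|^2U$ and $|x|^2x\cdot\nabla U$ gives $J_1-J_2=nN$ and $n(n-4)J_1=(n^2-4)J_2$. Hence
$$J_1=\frac{n(n^2-4)}{4(n-1)}N,\qquad J_2=\frac{n^2(n-4)}{4(n-1)}N,$$
and $\frac12J_1-\frac1{\crit}J_2=3nc_nN$.
\end{proof}

\section{Blow-up theory - The highest peak}\label{SecPeak}

In this section and the next, $n\ge4$ and $(u_\alpha)_\alpha$ is a sequence of positive functions such that
\begin{equation}\label{seq}
\Delta_gu_\alpha+h_\alpha u_\alpha=u_\alpha^{\crit-1},\qquad\|h_\alpha\|_{L^\infty}\le K,\qquad\max_Mu_\alpha\to+\infty,
\end{equation}
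where $K>0$ is fixed. We pass to subsequences freely. The general strategy, which compares a Pohozaev identity with the sign of a harmonic function, is that of Schoen \cite{Sch}, Li and Zhu \cite{LiZhu} and Druet \cite{Dru}. We only need to apply it at a global maximum of $u_\alpha$.

Let $x_\alpha$ be a maximum point of $u_\alpha$, and write $u_\alpha(x_\alpha)=\mu_\alpha^{-(n-2)/2}$. Then $\mu_\alpha\to0$, and we may assume that $x_\alpha\to x_0$. We work in geodesic normal coordinates centered at $x_\alpha$. By elliptic estimates and \cite{CGS},
\begin{equation}\label{conv}
\mu_\alpha^{\frac{n-2}2}u_\alpha(\mu_\alpha\,\cdot)\to U\quad\text{in }C^1_{loc}(\R^n).
\end{equation}
Set $\rho_\alpha=|\ln\mu_\alpha|^{-1/4}$ and
\begin{equation}\label{defr}
r_\alpha=\sup\big\{r\in(0,\rho_\alpha]:\ u_\alpha\le2U_{\mu_\alpha}\text{ in }B(r)\big\}.
\end{equation}
This is a version of the usual radius of influence of a bubble; see \cite{Heb}. We have $r_\alpha\to0$, and $r_\alpha/\mu_\alpha\to+\infty$ by \eqref{conv}. Interior $W^{2,q}$ estimates on the ball of center $x$ and radius $(\mu_\alpha+|x|)/4$ give
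\begin{equation}\label{upper}
u_\alpha(x)+(\mu_\alpha+|x|)|\nabla u_\alpha(x)|\le CU_{\mu_\alpha}(x)\qquad\text{for }|x|\le r_\alpha/2.
\end{equation}

\begin{lem}\label{LemNeck}
Let $t_\alpha\le r_\alpha$ satisfy $t_\alpha/\mu_\alpha\to+\infty$ and $r_\alpha/t_\alpha\to L\in[1,+\infty]$. Up to a subsequence,
\begin{equation}\label{defw}
w_\alpha(y):=\mu_\alpha^{-\frac{n-2}2}t_\alpha^{n-2}u_\alpha(t_\alpha y)\to A|y|^{2-n}+\mathcal H(y)
\end{equation}
in $C^1_{loc}(B(L)\setminus\{0\})$, where $\mathcal H$ is harmonic in $B(L)$. If $L=+\infty$, then $\mathcal H\equiv0$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{LemNeck}]
The metrics $g_\alpha(y)=g(t_\alpha y)$ converge locally smoothly to the Euclidean metric, and
\begin{equation}\label{eqw}
\Delta_{g_\alpha}w_\alpha+t_\alpha^2h_\alpha(t_\alpha\,\cdot)w_\alpha=\Big(\frac{\mu_\alpha}{t_\alpha}\Big)^2w_\alpha^{\crit-1}.
\end{equation}
By \eqref{defr}, $0<w_\alpha\le2A|y|^{2-n}$ in $B(r_\alpha/t_\alpha)$. So a subsequence converges in $C^1_{loc}(B(L)\setminus\{0\})$ to a nonnegative harmonic function. By B\^ocher's theorem the limit is $A'|y|^{2-n}+\mathcal H$, with $\mathcal H$ harmonic in $B(L)$.

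To find $A'$, we integrate \eqref{seq}:
$$-\int_{\partial B(t_\alpha/2)}\partial_\nu u_\alpha\,d\sigma_g=\int_{B(t_\alpha/2)}u_\alpha^{\crit-1}dv_g-\int_{B(t_\alpha/2)}h_\alpha u_\alpha\,dv_g.$$
Divide by $\mu_\alpha^{(n-2)/2}$. The left side tends to $(n-2)\omega_{n-1}A'$. The first term on the right tends to $\int U^{\crit-1}dx$, by \eqref{conv}, \eqref{defr} and dominated convergence. The second is $O(t_\alpha^2)$. Thus $A'=A$ by \eqref{massU}.

If $L=+\infty$, then $|\mathcal H|\le A|y|^{2-n}$ in $\R^n$, so $\mathcal H\equiv0$.
\end{proof}

The next lemma is where we use that $x_\alpha$ is a global maximum. Any other peak is at most as high, so its tail is strong enough to be seen at the scale $r_\alpha$.

\begin{lem}\label{LemPos}
Assume that $r_\alpha<\rho_\alpha$ for all $\alpha$, and let $\mathcal H$ be given by Lemma \ref{LemNeck} with $t_\alpha=r_\alpha$. Then $\mathcal H(0)>0$.
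\end{lem}

\begin{proof}[Proof of Lemma \ref{LemPos}]
Let $G$ be the Green's function of $\Delta_g+K$. It is positive, and $d_g(x,z)^{n-2}G(x,z)\to\frac1{(n-2)\omega_{n-1}}$ uniformly as $d_g(x,z)\to0$. Since $h_\alpha\le K$,
$$u_\alpha(x)\ge\int_MG(x,z)u_\alpha(z)^{\crit-1}dv_g(z).$$
Take $x=r_\alpha y$ with $0<|y|<1$, and keep only the integrals over $B(R\mu_\alpha)$ and over $\mathcal A_\alpha=B(2r_\alpha)\setminus B(r_\alpha/2)$. On $\mathcal A_\alpha$ we have $d_g(x,z)\le3r_\alpha$. Letting $\alpha\to+\infty$ and then $R\to+\infty$, we get from \eqref{conv} and \eqref{massU} that
$$\mathcal H(y)\ge c\limsup_{\alpha\to+\infty}m_\alpha,\qquad\text{where }\ m_\alpha=\mu_\alpha^{-\frac{n-2}2}\int_{\mathcal A_\alpha}u_\alpha^{\crit-1}dv_g$$
and $c>0$ depends only on $n$. In particular $\mathcal H\ge0$.

Suppose that $\mathcal H(0)=0$. Then $\mathcal H\equiv0$ and $m_\alpha\to0$. Since $u_\alpha\le\mu_\alpha^{-(n-2)/2}$ on all of $M$,
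$$\int_{\mathcal A_\alpha}u_\alpha^{\crit}dv_g\le m_\alpha\to0.$$
Let $\mathcal A=\{\frac12<|y|<2\}$ and $v_\alpha(y)=r_\alpha^{(n-2)/2}u_\alpha(r_\alpha y)$. Then $v_\alpha\to0$ in $L^{\crit}(\mathcal A)$. Both $v_\alpha$ and $w_\alpha$ solve the linear equation
\begin{equation}\label{lin}
\Delta_{g_\alpha}f=V_\alpha f,\qquad V_\alpha=v_\alpha^{\crit-2}-r_\alpha^2h_\alpha(r_\alpha\,\cdot),
\end{equation}
and $V_\alpha\to0$ in $L^{n/2}(\mathcal A)$. Test the equation of $v_\alpha$ against $\eta^2v_\alpha^{\crit-1}$, with $\eta\in C_c^\infty(\mathcal A)$. The term containing $V_\alpha$ is absorbed by the H\"older and Sobolev inequalities, and we get $\eta v_\alpha^{\crit/2}\to0$ in $L^{\crit}$. So $V_\alpha$ is bounded in $L^q_{loc}(\mathcal A)$ for some $q>n/2$. Moser's local estimate then gives $v_\alpha\to0$, and hence $V_\alpha\to0$, in $L^\infty_{loc}(\mathcal A)$.

The functions $w_\alpha$ are bounded on $\{|y|=\frac34\}$. By the Harnack inequality for \eqref{lin}, a subsequence converges locally uniformly in $\mathcal A$ to a harmonic function. This function equals $A|y|^{2-n}$ for $|y|<1$, hence in all of $\mathcal A$. But $r_\alpha<\rho_\alpha$, so $u_\alpha=2U_{\mu_\alpha}$ at some point of $\partial B(r_\alpha)$. This gives $\max_{|y|=1}w_\alpha\to2A$, a contradiction.
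\end{proof}

\section{Blow-up theory - The Pohozaev balance and a priori bounds}\label{SecPoh}

We use the Pohozaev identity in a form in which $h_\alpha$ is not differentiated, and evaluate the potential term on the limit of the rescaled potentials. This technique is taken from Thizy \cite[Sections 7 and 9]{Thi}, where the limit is an explicit pointwise one. Here it is an arbitrary weak-$\ast$ limit.

Let $X=x^i\partial_i=\frac12\nabla d_g(x_\alpha,\cdot)^2$, and let $P=\nabla X-g$, a symmetric $2$-tensor. Uniformly in $\alpha$,
\begin{equation}\label{geom}
P=O(|x|^2),\qquad P(X,\cdot)=0,\qquad n-\dive X=\tfrac13Rc_{x_\alpha}(x,x)+O(|x|^3),
\end{equation}
where $Rc$ is the Ricci tensor. Set $Du=\langle X,\nabla u\rangle+\frac{n-2}2u$. By \eqref{seq}, the $W^{1,q}$ vector field $T_\alpha=(Du_\alpha)\nabla u_\alpha-e(u_\alpha)X$ has divergence
\begin{equation}\label{defF}
F_\alpha=h_\alpha u_\alpha Du_\alpha+P(\nabla u_\alpha,\nabla u_\alpha)+(n-\dive X)\,e(u_\alpha).
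\end{equation}
Therefore
\begin{equation}\label{poh}
Q_\alpha:=\int_{\partial B(r_\alpha/2)}\langle T_\alpha,\nu\rangle\,d\sigma_g=\int_{B(r_\alpha/2)}F_\alpha\,dv_g.
\end{equation}
We compare both sides with $\sigma_\alpha=\int_{B(r_\alpha/2)}U_{\mu_\alpha}^2dx$. We have
\begin{equation}\label{sigma}
\sigma_\alpha\sim N\mu_\alpha^2\ \text{ if }n\ge5,\qquad\sigma_\alpha\sim A^2\omega_3\,\mu_\alpha^2\ln\frac{r_\alpha}{\mu_\alpha}\ \text{ if }n=4.
\end{equation}

\begin{lem}\label{LemFlux}
Up to a subsequence, $\limsup Q_\alpha/\sigma_\alpha\le0$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{LemFlux}]
Let $w=A|y|^{2-n}+\mathcal H$ be the limit in Lemma \ref{LemNeck} for $t_\alpha=r_\alpha$. The term $u_\alpha^{\crit}$ contributes $O((\mu_\alpha/r_\alpha)^n)$ to the boundary integral. Hence $(r_\alpha/\mu_\alpha)^{n-2}Q_\alpha$ tends to the flux through $\partial B(\frac12)$ of
$$\Big(y\cdot\nabla w+\frac{n-2}2w\Big)\nabla w-\frac12|\nabla w|^2y.$$
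This field is divergence free in $B(1)\setminus\{0\}$. Computing its flux through $\partial B(s)$ and letting $s\to0$, we find
$$Q_\alpha=\Big(\frac{\mu_\alpha}{r_\alpha}\Big)^{n-2}\Big(-\frac{(n-2)^2}2\,\omega_{n-1}A\,\mathcal H(0)+o(1)\Big).$$
If $r_\alpha<\rho_\alpha$ along a subsequence, then $Q_\alpha<0$ for large $\alpha$ by Lemma \ref{LemPos}. Otherwise $r_\alpha=|\ln\mu_\alpha|^{-1/4}$ for large $\alpha$, and $(\mu_\alpha/r_\alpha)^{n-2}=o(\sigma_\alpha)$ by \eqref{sigma}.
\end{proof}

The volume integral in \eqref{poh} now gives a necessary condition for blow-up.

\begin{prop}\label{PropObs}
Let $(u_\alpha)_\alpha$ and $(h_\alpha)_\alpha$ satisfy \eqref{seq}, with $x_\alpha\to x_0$ and $\mu_\alpha$ as above.

\noindent{\rm(i)} Let $n\ge5$, and assume that $h_\alpha(\mu_\alpha\,\cdot)\to H$ weakly-$\ast$ in $L^\infty(B(R))$ for every $R$. Then
$$\int_{\R^n}H\,UZ\,dy\ge c_nS_g(x_0)N.$$

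\noindent{\rm(ii)} Let $n=4$, and assume that $h_\alpha\le b$ with $b$ continuous. Then $b(x_0)\ge c_4S_g(x_0)$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{PropObs}]
By \eqref{upper}, \eqref{geom} and \eqref{defF},
\begin{equation}\label{dom}
|F_\alpha|\le CU_{\mu_\alpha}^2\quad\text{in }B(r_\alpha/2).
\end{equation}
The gradient of a radial function $f$ is parallel to $X$. So \eqref{geom} also gives
\begin{equation}\label{tang}
|P(\nabla u_\alpha,\nabla u_\alpha)|\le C|x|^2|\nabla(u_\alpha-f)|^2.
\end{equation}

Let $n\ge5$. By \eqref{conv}, \eqref{defZ}, \eqref{geom}, and \eqref{tang} with $f=U_{\mu_\alpha}$,
$$\mu_\alpha^{n-2}F_\alpha(\mu_\alpha y)=-h_\alpha(\mu_\alpha y)\,UZ+\tfrac13Rc_{x_0}(y,y)\,e(U)+o(1),$$
uniformly on compact sets. By \eqref{dom}, the left side is dominated by $CU^2\in L^1(\R^n)$. Using the radial symmetry of $U$ and Lemma \ref{LemInt}, we obtain
$$\frac{Q_\alpha}{\mu_\alpha^2}\to-\int_{\R^n}HUZ\,dy+\frac{S_g(x_0)}{3n}\int_{\R^n}|y|^2e(U)\,dy=-\int_{\R^n}HUZ\,dy+c_nS_g(x_0)N.$$
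With Lemma \ref{LemFlux} this proves (i).

Let $n=4$, and set $\Gamma_\alpha=A\mu_\alpha|x|^{-2}$. Fix $\eta\in(0,1)$. There is $R>2/\eta$ such that, for large $\alpha$,
$$|u_\alpha-\Gamma_\alpha|+|x||\nabla(u_\alpha-\Gamma_\alpha)|\le\eta\Gamma_\alpha\quad\text{in }\mathcal N_\alpha=\{R\mu_\alpha\le|x|\le r_\alpha/R\}.$$
Otherwise the inequality would fail, along a subsequence, at points $z_\alpha$ with $|z_\alpha|/\mu_\alpha\to+\infty$ and $|z_\alpha|/r_\alpha\to0$. This contradicts Lemma \ref{LemNeck} with $t_\alpha=|z_\alpha|$.

We have $D\Gamma_\alpha=-\Gamma_\alpha$ and $|\nabla\Gamma_\alpha|=2\Gamma_\alpha/|x|$. Also $|x|^2u_\alpha^4\le CR^{-2}\Gamma_\alpha^2$ in $\mathcal N_\alpha$. By \eqref{geom}, and \eqref{tang} with $f=\Gamma_\alpha$,
$$F_\alpha=\Gamma_\alpha^2\Big(-h_\alpha+\frac23\,\frac{Rc_{x_0}(x,x)}{|x|^2}+O(\eta)+o(1)\Big)\quad\text{in }\mathcal N_\alpha.$$
The spherical mean of the Ricci term is $\frac16S_g(x_0)=c_4S_g(x_0)$, and $\int_{\mathcal N_\alpha}\Gamma_\alpha^2dv_g\sim\sigma_\alpha$. By \eqref{dom}, the rest of $B(r_\alpha/2)$ contributes $O(\mu_\alpha^2\ln R)=o(\sigma_\alpha)$. Since $r_\alpha\to0$,
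$$\liminf_{\alpha\to+\infty}\frac{Q_\alpha}{\sigma_\alpha}\ge c_4S_g(x_0)-b(x_0)-C\eta.$$
As $\eta$ is arbitrary, Lemma \ref{LemFlux} gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmBounds}]
By $W^{2,q}$ estimates it is enough to bound the solutions in $L^\infty$. If no such bound exists, we have sequences satisfying \eqref{seq} with $h_\alpha\in\mathcal P(a,b)$. For $n=4$, Proposition \ref{PropObs}(ii) contradicts \eqref{pinch}.

For $n\ge5$, a subsequence of $h_\alpha(\mu_\alpha\,\cdot)$ has a local weak-$\ast$ limit $H$. Since $a$ and $b$ are continuous, $a(x_0)\le H\le b(x_0)$. By Lemma \ref{LemInt}, the positive and negative parts of $UZ$ have integrals $(1+\theta_n)N$ and $\theta_nN$. Proposition \ref{PropObs}(i) then gives
$$c_nS_g(x_0)\le\frac1N\int_{\R^n}HUZ\,dy\le(1+\theta_n)\,b(x_0)-\theta_n\,a(x_0),$$
which contradicts \eqref{pinch}.
\end{proof}

\section{Bubbles trapped in small potential wells}\label{SecRed}

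From now on $n\ge5$. The last inequality above is an equality when $H=a(x_0)$ in $B(R_0)$ and $H=b(x_0)$ outside. We therefore consider potentials equal to $a$ on small balls and to $b$ around them. A potential that jumps across the same sphere appears in \cite[Section 9]{Thi}, with the jump in the opposite direction, where it is used to prevent blow-up.

We begin with the function that will be the reduced energy, up to sign.

\begin{lem}\label{LemG}
Let $\gamma,\kappa\in\R$ satisfy $-\kappa<\gamma<\theta_n\kappa$. For $\lambda>0$ and $y\in\R^n$ let
$$\mathcal G(\lambda,y)=\gamma N\lambda^2+\kappa\int_{B(1)}U_\lambda(x-y)^2dx.$$
There is $\lambda_0\in(0,1/R_0)$ such that $\max_{\partial\mathcal D}\mathcal G<\max_{\mathcal D}\mathcal G$, where $\mathcal D=[\lambda_0,1/R_0]\times\overline{B(1)}$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{LemG}]
The assumption implies $\kappa>0$. Let $f(\lambda)=\mathcal G(\lambda,0)$. Since $U_\lambda$ is radial and strictly decreasing, $\mathcal G(\lambda,y)<f(\lambda)$ for $y\ne0$. As $\lambda\to0$ we have $f(\lambda)\sim(\gamma+\kappa)N\lambda^2$, so $f$ is positive near $0$ and tends to $0$. Moreover,
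$$f'(\lambda)=2\lambda\Big(\gamma N+\kappa\int_{B(1/\lambda)}UZ\,dx\Big).$$
By Lemma \ref{LemInt}, $f'(1/R_0)=2R_0^{-1}(\gamma-\theta_n\kappa)N<0$. So the maximum of $f$ on $(0,1/R_0]$ is attained at some $\lambda_*$, and it is larger than both $0$ and $f(1/R_0)$. Any $\lambda_0\in(0,\lambda_*)$ with $f(\lambda_0)<f(\lambda_*)$ works.
\end{proof}

Let $\Omega\subset M$ be the open set where \eqref{antipinch} holds, and let $B_\xi(r)$ denote a geodesic ball. The next proposition produces solutions for an open set of potentials.

\begin{prop}\label{PropWell}
Let $\xi_1,\dots,\xi_k$ be distinct points of $\Omega$, and let $h_0\in\mathcal P_c(a,b)$ be equal to $b$ near each $\xi_i$. Let $h_\varepsilon=a$ in $\bigcup_iB_{\xi_i}(\varepsilon)$ and $h_\varepsilon=h_0$ elsewhere, and set
$$\mathcal U_\varepsilon=\{h\in\mathcal P(a,b):\ \|h-h_\varepsilon\|_{L^{n/2}}<\varepsilon^3\}.$$
Let $m\ge1$. If $\varepsilon$ is small enough, then $\mathcal U_\varepsilon\subset\mathcal P_c(a,b)$, and for every $h\in\mathcal U_\varepsilon$ equation \eqref{main} has a solution $u$ such that
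\begin{equation}\label{km}
\max_Mu>m\qquad\text{and}\qquad\Big|\int_Mu^{\crit}dv_g-kE_n\Big|<\frac1m.
\end{equation}
\end{prop}

\begin{proof}[Proof of Proposition \ref{PropWell}]
We use the standard Lyapunov-Schmidt reduction, as in \cite{Rey,EPV}, and check that it needs no regularity of $h$. For $h\in\mathcal U_\varepsilon$ we have $\|h-h_0\|_{L^{n/2}}=O(\varepsilon^2)$. So the operators $\Delta_g+h$ are uniformly coercive for small $\varepsilon$. Let
$$I_h(u)=\frac12\int_M(|\nabla u|^2+hu^2)\,dv_g-\frac1{\crit}\int_M(u^+)^{\crit}dv_g.$$
We identify $H^1$ with its dual through the usual scalar product $\langle\cdot,\cdot\rangle$, with norm $\|\cdot\|$. The functional $I_h$ is $C^2$. On bounded sets, $I_h''$ is bounded and uniformly continuous, uniformly in $h$.

Let $\mathcal G_i$ and $\mathcal D_i$ be given by Lemma \ref{LemG} with $\gamma=(c_nS_g-b)(\xi_i)$ and $\kappa=(b-a)(\xi_i)$. The assumption of that lemma is exactly \eqref{antipinch} at $\xi_i$. Fix $\delta>0$, with $3\delta$ less than the injectivity radius, so that the balls $B_{\xi_i}(3\delta)$ are disjoint and $h_0=b$ on them. Fix a smooth cutoff $0\le\chi\le1$, equal to $1$ on $[0,\delta/2]$ and to $0$ on $[\delta,\infty)$. For $t=(\lambda_i,y_i)_i\in\mathcal D=\prod_i\mathcal D_i$, let
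$$W_t=\sum_{i=1}^k(\chi U_{\varepsilon\lambda_i})\big(d_g(\exp_{\xi_i}(\varepsilon y_i),\cdot)\big),$$
where $U_\mu$ is viewed as a function of the radius. Let $Z_j=\partial_{t_j}W_t$ for $1\le j\le k(n+1)$, and let $\mathcal K_t$ be their span. All estimates below hold as $\varepsilon\to0$, uniformly in $t\in\mathcal D$ and $h\in\mathcal U_\varepsilon$.

Let $f$ be $W_t$ or one of its $t$-derivatives of order at most two. It is supported in $\bigcup_iB_{\xi_i}(2\delta)$. In the $i$-th ball, with $d=d_g(\xi_i,\cdot)$, it satisfies
\begin{equation}\label{boundW}
|f|+(\varepsilon+d)|\nabla f|\le C\varepsilon^{\frac{n-2}2}(\varepsilon+d)^{2-n}.
\end{equation}
So $f$ is bounded in $H^1$ and tends to $0$ in $L^2$. Its rescaling $\varepsilon^{(n-2)/2}f(\exp_{\xi_i}(\varepsilon\,\cdot))$, extended by $0$ outside $B(2\delta/\varepsilon)$, converges in $\dot H^1(\R^n)$ to the corresponding derivative of $U_{\lambda_i}(\cdot-y_i)$. It follows that the Gram matrix $(\langle Z_j,Z_l\rangle)$ has a uniformly bounded inverse. It also follows that $I_h''(W_t)Z_j\to0$, because the limit profiles of the $Z_j$ solve the linearized equation.

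\begin{Step}\label{Step1}
We have $\|I_h'(W_t)\|=O(\varepsilon^{3/2})$ and
\begin{equation}\label{energy}
I_h(W_t)=\frac knE_n-\frac{\varepsilon^2}2\sum_{i=1}^k\mathcal G_i(\lambda_i,y_i)+o(\varepsilon^2).
\end{equation}
\end{Step}

The $k$ terms of $W_t$ have disjoint supports. Consider one of them, and let $\mu=\varepsilon\lambda_i$ and $s$ be the distance to its center $\xi'$. On radial functions $\Delta_g=\Delta+O(s)\partial_s$. Hence, for $s\le\delta$,
$$|\Delta_gW_t+hW_t-W_t^{\crit-1}|\le CU_\mu(s)\le C\varepsilon^{3/2}s^{-\frac{n+1}2},$$
where the second inequality uses $n\ge5$. The function $s^{-(n+1)/2}$ belongs to $L^{2n/(n+2)}(M)$, which gives the first estimate.

The geodesic sphere of radius $s$ about $\xi'$ has area $\omega_{n-1}s^{n-1}\big(1-\frac{S_g(\xi')}{6n}s^2+O(s^3)\big)$. As in Aubin \cite{Aub}, the third identity in Lemma \ref{LemInt} gives
$$\int_{B_{\xi_i}(2\delta)}e(W_t)\,dv_g=\frac1nE_n-\frac12c_nS_g(\xi_i)N\mu^2+o(\varepsilon^2).$$
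By H\"older's inequality, $\int_M|h-h_\varepsilon|W_t^2dv_g=O(\varepsilon^3)$. By rescaling and dominated convergence,
$$\varepsilon^{-2}\int_{B_{\xi_i}(2\delta)}h_\varepsilon W_t^2dv_g\to b(\xi_i)N\lambda_i^2-(b-a)(\xi_i)\int_{B(1)}U_{\lambda_i}(x-y_i)^2dx.$$
Adding these contributions gives \eqref{energy}.

\begin{Step}\label{Step2}
For small $\varepsilon$ there is a $C^1$ map $t\mapsto\phi_t\in\mathcal K_t^\perp$ such that $\|\phi_t\|=O(\varepsilon^{3/2})$ and $I_h'(W_t+\phi_t)\in\mathcal K_t$.
\end{Step}

Let $\Pi$ be the orthogonal projection onto $\mathcal K_t^\perp$, and let $\mathcal L=\Pi I_h''(W_t)$, acting on $\mathcal K_t^\perp$. We claim that $\|\mathcal L\phi\|\ge c\|\phi\|$ with $c>0$ uniform. If not, there are sequences $\varepsilon\to0$, $h$, $t$ and $\phi\in\mathcal K_t^\perp$, with $t$ convergent, such that
$$\|\phi\|=1,\qquad I_h''(W_t)\phi=\sum_j\tau_jZ_j+o(1).$$
Pairing with the $Z_l$ shows that $\tau_j\to0$. So $I_h''(W_t)\phi\to0$.

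Up to a subsequence, $\varepsilon^{(n-2)/2}\phi(\exp_{\xi_i}(\varepsilon\,\cdot))$ converges to some $\psi_i\in\dot H^1(\R^n)$, weakly in $H^1_{loc}$ and strongly in $L^2_{loc}$. The function $\psi_i$ solves the equation linearized at the limit bubble. It is orthogonal in $\dot H^1$ to the derivatives of that bubble with respect to its scale and center. By nondegeneracy, $\psi_i=0$.

By \eqref{boundW}, the $L^{n/2}$ norm of $W_t^{\crit-2}$ outside $\bigcup_iB_{\xi_i}(R\varepsilon)$ is $O(R^{-2})$. Therefore $\int_MW_t^{\crit-2}\phi^2dv_g\to0$. Since $\langle I_h''(W_t)\phi,\phi\rangle\to0$, we get $\int_M(|\nabla\phi|^2+h\phi^2)dv_g\to0$. This contradicts uniform coercivity and proves the claim.

As $\mathcal L$ is self-adjoint, it has a uniformly bounded inverse. The equation $\Pi I_h'(W_t+\phi)=0$ reads
$$\phi=-\mathcal L^{-1}\Pi\big(I_h'(W_t+\phi)-I_h''(W_t)\phi\big).$$
By Step \ref{Step1} and the uniform continuity of $I_h''$, the right side is a contraction of a ball of radius $C\varepsilon^{3/2}$ in $\mathcal K_t^\perp$. Its fixed point $\phi_t$ is $C^1$ in $t$ by the implicit function theorem.

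\begin{Step}\label{Step3}
For small $\varepsilon$, $W_t+\phi_t$ is a critical point of $I_h$ for some $t\in\mathcal D$.
\end{Step}

Let $\mathcal J(t)=I_h(W_t+\phi_t)$. By Steps \ref{Step1} and \ref{Step2}, $\mathcal J(t)=I_h(W_t)+O(\varepsilon^3)$. By \eqref{energy} and Lemma \ref{LemG}, $\mathcal J$ attains its minimum over $\mathcal D$ at an interior point $t$. At this point write $I_h'(W_t+\phi_t)=\sum_j\tau_jZ_j$. Differentiating $\langle Z_j,\phi_t\rangle=0$, we get for all $l$
$$0=\partial_{t_l}\mathcal J(t)=\sum_j\tau_j\big(\langle Z_j,Z_l\rangle-\langle\partial_{t_l}Z_j,\phi_t\rangle\big).$$
The matrix in parentheses differs from the Gram matrix by $O(\varepsilon^{3/2})$. Hence all $\tau_j$ vanish, which proves Step \ref{Step3}.

\medskip The function $u=W_t+\phi_t$ solves $\Delta_gu+hu=(u^+)^{\crit-1}$. Testing against $u^-$ and using coercivity gives $u\ge0$. Also $\int_Mu^{\crit}dv_g\to kE_n$, so $u\not\equiv0$ and $u$ solves \eqref{main}. Since $u\to0$ in $L^2$ but not in $L^{\crit}$, we have $\max_Mu\to+\infty$. These limits are uniform in $h\in\mathcal U_\varepsilon$, and \eqref{km} follows.
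\end{proof}

\section{Unbounded energy for a fixed potential}\label{SecGen}

\begin{proof}[Proof of Theorem \ref{ThmBlow}]
The set $\mathcal P_c(a,b)$ contains $b$ and is open in a complete metric space, so it is a nonempty Baire space. For $k,m\ge1$, let $\mathcal O_{k,m}$ be the interior of the set of $h\in\mathcal P_c(a,b)$ for which \eqref{main} has a solution satisfying \eqref{km}.

We show that $\mathcal O_{k,m}$ is dense. Let $\bar h\in\mathcal P_c(a,b)$, and choose $k$ distinct points in the nonempty open set $\Omega$. Let $h_0$ be equal to $b$ on small balls around them and to $\bar h$ elsewhere. Then $h_0$ is as close to $\bar h$ as we wish, and $h_0\in\mathcal P_c(a,b)$ because $h_0\ge\bar h$. By Proposition \ref{PropWell}, $h_\varepsilon\in\mathcal O_{k,m}$ for small $\varepsilon$, and $h_\varepsilon\to h_0$. By Baire's theorem, $\bigcap_{k,m}\mathcal O_{k,m}$ is a dense $G_\delta$. This is the first assertion.

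Now let $a$ and $b$ be smooth, and fix $\xi\in\Omega$. Enumerate the sets $\mathcal O_{k,m}$ as $\mathcal O_1,\mathcal O_2,\dots$. We construct smooth potentials $h^j$, each equal to $b$ near $\xi$, and closed balls $\mathcal B_j$ of $\mathcal P(a,b)$, centered at $h^j$ and of positive radius. Start with $h^0=b$ and $\mathcal B_0\subset\mathcal P_c(a,b)$.

Given $h^{j-1}$, apply Proposition \ref{PropWell} with $h_0=h^{j-1}$ and with the pair $(k,m)$ corresponding to $\mathcal O_j$. Take the points $\xi_i$ in $\Omega\cap B_\xi(1/j)\setminus\{\xi\}$, so close to $\xi$ that $h^{j-1}=b$ near them. For small $\varepsilon$, the balls $B_{\xi_i}(\varepsilon)$ have closures in $B_\xi(1/j)\setminus\{\xi\}$, and $h_\varepsilon$ belongs to the open set $\mathcal O_j\cap\operatorname{int}\mathcal B_{j-1}$. Let $0\le\zeta\le1$ be smooth, supported in these balls, and close in $L^{n/2}$ to the characteristic function of their union. Then
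$$h^j=h^{j-1}-(b-a)\zeta$$
belongs to the same open set. Choose $\mathcal B_j$ inside that set.

On each compact subset of $M\setminus\{\xi\}$ the sequence $(h^j)_j$ is eventually constant. So it converges in $L^{n/2}$ to a potential $h$ which is smooth outside $\xi$. The balls $\mathcal B_j$ are closed and nested, hence $h\in\mathcal B_j\subset\mathcal O_j$ for all $j\ge1$.
\end{proof}

Superposing perturbations that accumulate at a point, each of which carries its own solution, is a classical device for the Yamabe equation. There it is applied to the metric; see Berti and Malchiodi \cite{BerMal} and Brendle \cite{Bre}.

\section{Remarks on \eqref{pinch}}\label{SecRem}

The two theorems determine how large a bounded perturbation Druet's theorem can tolerate.

\begin{cor}[Stability radius]\label{CorRad}
Let $n\ge5$, and let $h_0$ be continuous, with $h_0<c_nS_g$ and $\Delta_g+h_0$ coercive. Set
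$$s_*=\frac{(n-1)\,\omega_n}{n\,\omega_{n-1}}\,\min_M\,(c_nS_g-h_0).$$
If $0\le s<s_*$, the solutions of \eqref{main} are bounded uniformly over all $h$ with $\|h-h_0\|_{L^\infty}\le s$. If $s>s_*$, there is such an $h$ for which \eqref{main} has solutions of arbitrarily large energy.
\end{cor}

\begin{proof}[Proof of Corollary \ref{CorRad}]
Take $a=h_0-s$ and $b=h_0+s$. Then $b+\theta_n(b-a)=h_0+(1+2\theta_n)s$. If $s<s_*$, \eqref{pinch} holds by \eqref{theta}. If $s>s_*$, \eqref{antipinch} holds at a minimum point of $c_nS_g-h_0$, and $\Delta_g+b$ is coercive.
\end{proof}

The radius $s_*$ is strictly smaller than $\min_M(c_nS_g-h_0)$, and the ratio of the two is equivalent to $\sqrt{2\pi/n}$ as $n\to\infty$. There is no positive stability radius in $L^q$ for $q<\infty$. To see this, apply Theorem \ref{ThmBlow} with $b=h_0$ and with $b-a$ a large constant.

What destroys the a priori bounds is the oscillation of $h$ at the scale of the bubble. If $n\ge5$ and $h$ is a fixed bounded function of vanishing mean oscillation, every limit $H$ in Proposition \ref{PropObs} is constant. For such $h$, the condition $\operatorname{ess\,sup}(h-c_nS_g)<0$ alone implies that the solutions of \eqref{main} are bounded.

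Finally, Theorem \ref{ThmBounds} is a statement about the differential inequalities
$$au\le u^{\crit-1}-\Delta_gu\le bu.$$
It therefore applies when $h$ depends in any way on $u$, on $\nabla u$, or on the other unknowns of a system, provided $h$ stays between two functions satisfying \eqref{pinch}. By Theorem \ref{ThmBlow}, in the range \eqref{antipinch} the two-sided bounds on $h$ are not enough, and further structure is needed.

\end{document}
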